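\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sF}{\mathscr F}
\newcommand{\Ba}{\mathsf B}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\hm}{\widehat m}
\newcommand{\hmu}{\widehat\mu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
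\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[The convergence problem with local couplings]{A variational approach to the convergence problem for Mean Field Games with local couplings and vanishing noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mean field games with local couplings are meant to describe Nash equilibria of large games in which each player interacts only with close neighbours. For closed-loop equilibria, the available justification requires a fixed non-degenerate noise, a smooth limit, and an interaction range that shrinks logarithmically in the number $N$ of players. We prove that all approximate closed-loop equilibria converge for every range $N^{-b}$ with $0<b<1/n$, where $n$ is the dimension of the state space. The dynamics may be any controllable linear system, which includes control of the acceleration, and no regularity of the limit is assumed. The noise intensity $\sigma_N$ may tend to zero, and the limit is then a first order game. For bounded actions it suffices that $\sigma_N^2\log N\to\infty$, and we show that this condition is sharp. The proof shows that equilibria almost close the gap between two convex optimisation problems in duality. For fixed noise, a smooth limit and strongly monotone couplings, we obtain the rate of convergence of a kernel density estimator built from independent samples.
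\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean field games (MFG) were introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC} as limit models for differential games with many players. The \emph{convergence problem} asks whether the Nash equilibria of the $N$-player games really approach the MFG equilibrium. It is hardest for closed-loop strategies, where the players observe one another. The whole population may then react to a single deviation, so it is not clear that one player is negligible.

We study this problem for couplings that are \emph{local} functions of the density. The limit system is
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
-\partial_tu-\cL_\sigma u+H(t,z,B^\top Du)=f(t,z,m),&\text{in }(0,T)\times\M,\\[2pt]
\partial_tm-\cL_\sigma^*m-{\rm div}\big(m\,BD_pH(t,z,B^\top Du)\big)=0,&\text{in }(0,T)\times\M,\\[2pt]
m(0,\cdot)=m_0,\quad u(T,\cdot)=g+\vartheta f(T,\cdot,m_T),&\text{in }\M,
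\end{array}\right.
\end{equation}
where $\M$ is a flat state space of dimension $n$, $\vartheta\in\{0,1\}$, $\sigma\ge0$, and
\[
\cL_\sigma u:=Az\cdot Du+\tfrac{\sigma^2}2\,{\rm tr}(BB^\top D^2u).
\]
The choice $A=0$, $B=I$ gives the usual model with control of the velocity. The choice $z=(x,v)$, $Az=(v,0)$, $Ba=(0,a)$ gives the kinetic model with control of the acceleration. In the $N$-player game the noise has intensity $\sigma_N$, and the density is measured by counting players at distance of order $\e_N$.

\medskip
\noindent{\bf Related literature.}
\medskip

Weak solutions of first order and degenerate systems with local couplings were constructed by convex duality in \cite{Car15,CG,CGPT}. Griffin-Pickering and M\'esz\'aros \cite{GPM} extended this method to the first order kinetic system. See \cite{GU} for a recent approach by monotone operators. In \cite{Car15} the solution is also used to build approximate open-loop equilibria, which is the converse of our question. For diffusive games with short range interactions, the converse is treated in \cite{FGL}.

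For couplings that are continuous under weak convergence of measures, several methods give the convergence of closed-loop equilibria. That of Cardaliaguet--Delarue--Lasry--Lions \cite{CDLL} gives rates, but needs a smooth solution of the master equation. Lacker's compactness method \cite{Lac}, extended in \cite{LLF,Dje}, needs little regularity, but uses a fixed non-degenerate noise and gives no rate. Estimates on the $N$-player system under monotonicity or convexity conditions are developed in \cite{CJR,JM}, for regular nonlocal couplings. For deterministic games with nonlocal couplings, Fischer and Silva \cite{FS} treat strategies that do not react to the other players.

The closest work to ours is Cardaliaguet's \cite{Car17}. It concerns local couplings on the torus, with $A=0$, $B=I$, a fixed $\sigma>0$, a Lipschitz Hamiltonian and a smooth limit. Its proof uses the master equation of the mollified game, whose estimates deteriorate quickly as the range shrinks. As a result, $\e_N$ is taken to be a small negative power of $\log N$. We know of no closed-loop result for the ranges $\e_N=N^{-b}$, which are the moderate interactions of Oelschl\"ager \cite{Oel}. Nor do we know of one that leads to a first order or kinetic system with local couplings.

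\medskip
\noindent{\bf Description of the results.}
\medskip

Suppose for this discussion that the actions are bounded and that $\e_N=N^{-b}$ with $0<b<1/n$. These are exactly the powers for which the range tends to zero while the number $N\e_N^n$ of neighbours tends to infinity. Theorem~\ref{thm:conv} states that all approximate closed-loop equilibria converge strongly to the solution of \eqref{eq:main} if
\begin{equation}\label{eq:threshold}
\sigma_N^2\log N\longrightarrow\infty .
\end{equation}
Theorem~\ref{thm:sharp} gives a counterexample whenever $\sigma_N^2\log N$ stays bounded. Theorem~\ref{thm:rate} gives, for a fixed noise and a smooth limit, the mean square error $\e_N^4+(N\e_N^n)^{-1}$, with no further relation between $\e_N$ and $N$.

We take from \cite{GPM}, and from the works \cite{Car15,CG,CGPT} on which it builds, the idea of replacing the system by two convex problems in duality, and of testing the Hamilton--Jacobi inequality against controlled flows. Here the flow is the empirical measure of the game. We show that its duality gap tends to zero. This requires only smooth competitors in the dual problem, and no master equation. Two further ingredients have counterparts in \cite{GPM}. We regularise flows by shifts that respect the drift, and we use controllability to gain regularity in the directions on which neither control nor noise acts. The latter step (Lemma~\ref{lem:average}) plays the role of the averaging lemmas used there.

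To exploit the Nash property, we let each player in turn switch to a nearly optimal strategy of the limit problem. The $N$ resulting games are encoded in one empirical measure with Girsanov weights. This device is due to Lacker \cite{Lac}. We use the fact that the terms of this measure are exactly uncorrelated, whatever the equilibrium (Lemma~\ref{lem:dev}). This gives an estimate in $L^2$ at the scale $\e_N$, with explicit dependence on the noise, and leads to \eqref{eq:threshold}.

The threshold has a simple meaning. The largest displacement that the noise causes among $N$ players is of order $\sigma_N\sqrt{\log N}$. If this is bounded, a large deliberate deviation can be recognised and punished. Our counterexample is a trigger strategy of the kind used in folk theorems. The role of noise in making players negligible is classical in economics \cite{FLP}, and \cite{CR} gives a folk theorem for ergodic MFG.

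\smallskip

Section~\ref{sec:results} contains the assumptions and statements. Section~\ref{sec:duality} treats the two variational problems, and Section~\ref{sec:game} contains the estimates on the $N$-player game. The three theorems are proved in Sections~\ref{sec:conv}, \ref{sec:rate} and~\ref{sec:sharp}. The appendix records an elementary concentration estimate.

\section{Standing Assumptions and Main Results}\label{sec:results}

We write $\Ba_r(z)$ for closed balls, and $\Ba_r=\Ba_r(0)$. We equip $[0,T]$ with the measure $\lambda:=\dd t+\vartheta\delta_T$, and $Q:=[0,T]\times\M$ with $\lambda\otimes\dd z$. In this way the running and final couplings are treated together. For a function $\beta$ on $Q$ and a curve $m$ of measures or densities, we set $\langle\beta,m\rangle:=\iint\beta\dd m_t\dd\lambda$. We often omit the arguments $(t,z)$.

\begin{assumption}\label{ass:data}
There are $q,r>1$, $\kappa\in(0,\frac14]$ and $C_0\ge1$ such that the following hold.
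\begin{enumerate}
\item[(H1)] $\M=\T^{n_0}\times\R^{n-n_0}$ with $0\le n_0\le n$. The first $n_0$ columns of $A\in\R^{n\times n}$ vanish, $B\in\R^{n\times d}$ is injective, and the Kalman condition ${\rm rank}(B,AB,\dots,A^{n-1}B)=n$ holds.
\item[(H2)] The action set $\U\subset\R^d$ is closed and convex and contains $0$. The Lagrangian $L:Q\times\U\to\R$ is continuous and convex in $a$, and
\[
C_0^{-1}(1+|a|^r)\le L\le C_0(1+|a|^r),\qquad |L(t,z,a)-L(t,z',a)|\le C_0(1+|a|^r)|z-z'|.
\]
\item[(H3)] The coupling $f:Q\times[0,\infty)\to[0,\infty)$ is Borel and strictly increasing in $m$. It satisfies $C_0^{-1}m^{q-1}\le f\le C_0m^{q-1}$ and, for $|z-z'|\le1$,
\[
|f(t,z,m)-f(t,z',m')|\le C_0(1+m+m')^{C_0}\big(|z-z'|+|m-m'|\big)^\kappa .
\]
\item[(H4)] $m_0$ is a bounded probability density, and $g\ge1$ is bounded and Lipschitz.
\end{enumerate}
\end{assumption}

The positivity of $L$ and $g$ is a normalisation, since adding constants to them does not affect equilibria. Every power $f=m^{q-1}$ with $q>1$ is allowed. We set
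\[
H(t,z,p):=\sup_{a\in\U}\{-a\cdot p-L(t,z,a)\},\qquad F(t,z,m):=\int_0^mf(t,z,s)\dd s,\qquad \cF(m):=\int_QF(m).
\]

\begin{definition}\label{def:flow}
A \emph{$\sigma$-flow} is a pair $(m,w)$ with the following properties. The curve $(m_t)_{t\in[0,T]}$ of probability measures is narrowly continuous, $w=am$ for a Borel map $a:Q\to\U$ with $\iint|a|\dd m_t\dd t<\infty$, and
\begin{equation}\label{eq:weak}
\Lambda_u(m,w):=\int u_0m_0-\int u_T\dd m_T+\int_0^T\!\!\int\big[(\partial_tu+\cL_\sigma u)\,m+B^\top Du\cdot w\big]=0
\end{equation}
for all $u\in C_c^\infty(Q)$. An \emph{MFG equilibrium} is a $\sigma$-flow that minimises
\[
\cB(m,w):=\ell(m,w)+\cF(m),\qquad \ell(m,w):=\int_0^T\!\!\int L(t,z,a)\dd m_t\dd t+\int g\dd m_T ,
\]
where $\cF(m)=+\infty$ unless $m\in L^q(Q)$.
\end{definition}

An equilibrium exists, and its density is unique (Proposition~\ref{prop:duality}). This is the usual variational notion of solution of \eqref{eq:main}. Under the hypotheses of \cite{CGPT} for control of the velocity, or of \cite{GPM} for the first order kinetic system, those papers show that $m$ is the density of the weak solution.

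\subsection{The $N$-player game}

Fix $\sigma_N>0$, $\e=\e_N\in(0,\frac18]$ and $R_N\ge1$. Let $(\Omega,(\sF_t),\PP^0)$ carry an $Nd$-dimensional $(\sF_t)$-Brownian motion $(W^1,\dots,W^N)$ and independent $\sF_0$-measurable variables $Z_0^k$ with law $m_0$. Let $Z^k$ solve $\dd Z^k=AZ^k\dd t+\sigma_NB\dd W^k$. A \emph{strategy} is a progressively measurable process with values in $\U_N:=\U\cap\Ba_{R_N}$. A profile $\alpha=(\alpha^1,\dots,\alpha^N)$ of strategies defines the probability
\begin{equation}\label{eq:girsanov}
\PP^\alpha:=\prod_{k=1}^NE^k_T[\alpha^k]\;\PP^0,\qquad E^k_t[a]:=\exp\Big(\frac1{\sigma_N}\int_0^ta\cdot{\rm d}W^k-\frac1{2\sigma_N^2}\int_0^t|a|^2\dd s\Big).
\end{equation}
Under $\PP^\alpha$ the processes $\widetilde W^k=W^k-\sigma_N^{-1}\int_0^\cdot\alpha^k\dd s$ are independent Brownian motions, and
\[
\dd Z^k_t=(AZ^k_t+B\alpha^k_t)\dd t+\sigma_NB\dd\widetilde W^k_t .
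\]
This is the weak formulation of the closed-loop game. If $(\sF_t)$ is generated by the states, a strategy is any non-anticipating function of the paths of all the players. When one player deviates, the others keep their functions, and therefore react.

Fix an even probability density $\rho\in C_c^\infty(\R^n)$ supported in $\Ba_1$. For any kernel $\psi$, write $\psi_\e=\e^{-n}\psi(\cdot/\e)$. Set
\[
m^N_t:=\frac1N\sum_k\delta_{Z^k_t},\qquad\hm_t:=\rho_\e*m^N_t,\qquad\widehat w_t:=\frac1N\sum_k\alpha^k_t\,\rho_\e(\cdot-Z^k_t).
\]
Player $k$ minimises
\[
J^k(\alpha):=\E^\alpha[\mathcal C^k],\qquad \mathcal C^k:=\int_0^TL(t,Z^k_t,\alpha^k_t)\dd t+g(Z^k_T)+\int\Phi^k_t\dd\lambda .
\]
Here $\Phi^k$ is either the \emph{pointwise} or the \emph{averaged} coupling,
\[
\Phi^{k,\rm pt}_t:=f\big(t,Z^k_t,\hm_t(Z^k_t)\big),\qquad\Phi^{k,\rm av}_t:=\big(\rho_\e*f(t,\cdot,\hm_t)\big)(Z^k_t).
\]
The second is of the type used in \cite{Car17}. The first is in general neither monotone nor potential. A profile is a \emph{$\delta$-equilibrium} if $J^k(\alpha)\le J^k(\gamma,\alpha^{-k})+\delta$ for every $k$ and every strategy $\gamma$.

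\subsection{Convergence}

\begin{assumption}\label{ass:scales}
The parameters satisfy the following conditions.
\begin{enumerate}
\item[(H5)] $\e_N\to0$, and $N\e_N^n\ge N^\theta$ for some $\theta>0$ and all large $N$.
\item[(H6)] Either $\sigma_N\equiv\sigma>0$, or $\sigma_N\to\sigma=0$. Either $\U_N=\U$ for all $N$, or $R_N\to\infty$.
\item[(H7)] $R_N^2/\sigma_N^2=o(\log N)$ for the averaged coupling, and $R_N^2/\sigma_N^2=o(\log\frac1{\e_N})$ for the pointwise coupling.
\end{enumerate}
\end{assumption}

For compact $\U$, constant $R_N$ and $\e_N=N^{-b}$, both versions of (H7) reduce to \eqref{eq:threshold}. Unbounded action sets, and hence superlinear Hamiltonians as in \cite{GPM}, are reached by letting $R_N$ grow slowly.

\begin{theorem}\label{thm:conv}
Let Assumptions~\ref{ass:data} and~\ref{ass:scales} hold, and let $(m,w)$ be an MFG equilibrium. There exist $\delta_N$-equilibria with $\delta_N\to0$. Every such sequence $\alpha=\alpha_N$ satisfies
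\[
\E^\alpha\|\hm-m\|_{L^q(Q)}^q\to0,\qquad\frac1N\sum_kJ^k(\alpha)\to\ell(m,w)+\langle f(m),m\rangle .
\]
If $L-c|a|^2$ is convex in $a$ for some $c>0$, then also $\E^\alpha\|\widehat w-w\|_{L^1((0,T)\times\M)}\to0$.
\end{theorem}

\subsection{Rates}

\begin{assumption}\label{ass:smooth}
The coupling is the averaged one, $\sigma_N\equiv\sigma>0$ and $R_N\equiv R$. Moreover:
\begin{enumerate}
\item[(H8)] For some $c>0$, $L-c|a|^2$ is convex in $a$, and $c\le\frac{f(m)-f(m')}{m-m'}\le c^{-1}$ for $m\ne m'$.
\item[(H9)] System \eqref{eq:main} has a solution with $u\in C^{1,2}(Q)$ and with $u$, $Du$ and $m$ bounded. The feedback $a^*:=-D_pH(\cdot,B^\top Du)$ satisfies $|a^*|\le R$. The equation for $m$ means that $(m,a^*m)$ is a $\sigma$-flow.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:rate}
Let Assumptions~\ref{ass:data} and~\ref{ass:smooth} hold, and set
\[
\omega(\e):=\sup_Q|\rho_\e*f(m)-f(m)|+\|\rho_\e*m-m\|_{L^2(Q)},\qquad \mathfrak r:=\delta+\omega(\e)^2+\frac1{N\e^n}.
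\]
There is $C$, independent of $N$, $\e$ and $\delta$, such that for $N\e^n\ge1$ and $\delta\le1$ every $\delta$-equilibrium satisfies
\begin{gather*}
\E^\alpha\|\hm-m\|^2_{L^2(Q)}+\frac1N\sum_k\E^\alpha\!\int_0^T|\alpha^k_t-a^*(t,Z^k_t)|^2\dd t\le C\mathfrak r,\\
\frac1N\sum_k\E^\alpha\big|\E^\alpha[\mathcal C^k\,|\,\sF_0]-u(0,Z^k_0)\big|\le C\sqrt{\mathfrak r}.
\end{gather*}
\end{theorem}

If $D^2[f(m)]$ is bounded and $D^2m\in L^2(Q)$, then $\omega(\e)\le C\e^2$. For exact equilibria and $\e=N^{-1/(n+4)}$, this gives $\mathfrak r\le CN^{-4/(n+4)}$. If each player counts only the other $N-1$ players, the costs change by $O((N\e^n)^{-1})$, so the same estimates hold.

\subsection{Sharpness of the noise threshold}

\begin{theorem}\label{thm:sharp}
Let $\M=\R^n$, $T=\vartheta=1$ and $f(m)=m$, with either coupling. Assume (H1) and (H5), and suppose that $\sup_N\sigma_N^2\log N<\infty$. Then there are a ball $\U=\U_N=\Ba_R$, data $L,g,m_0$ satisfying Assumption~\ref{ass:data}, and $\delta_N$-equilibria with $\delta_N\to0$, such that $\E^\alpha\|\hm-m^0\|^2_{L^2(Q)}\to0$ for some $m^0$ which is not the density of the MFG equilibrium.
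\end{theorem}

\begin{remark}
Thus \eqref{eq:threshold} is sharp in the class of equilibria covered by Theorem~\ref{thm:conv}. We do not decide whether \emph{exact} equilibria converge below the threshold. Nor do we treat $N$-player games with no bound on the actions.
\end{remark}

\section{Variational problems in duality}\label{sec:duality}

In this section $\sigma\ge0$ is fixed and Assumption~\ref{ass:data} holds. By (H1), $e^{tA}$ is a well defined automorphism of $\M$.

\subsection{Optimal control of the Fokker--Planck equation}

\begin{problem}\label{prob:primal}
Minimise $\cB$ over all $\sigma$-flows.
\end{problem}

\begin{lemma}\label{lem:super}
For every $\sigma$-flow $(m,am)$, the equation $\dd Z=(AZ+Ba(t,Z))\dd t+\sigma B\dd W$ has a weak solution with marginals $m_t$. If $\sigma>0$ and $a$ is bounded, every weak solution with initial law $m_0$ has these marginals.
\end{lemma}

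\begin{proof}
We use the superposition principle \cite[Theorem 2.5]{Tre}. It concerns a narrowly continuous curve of probability measures that solves a Fokker--Planck equation in Euclidean space, with Borel coefficients that are integrable for $m_t\dd t$. It states that this curve consists of the marginals of a solution of the martingale problem. We apply it in the variable $y=e^{-tA}z$, in which the drift is $e^{-tA}Ba$ and the diffusion is bounded, after embedding the torus in a Euclidean space. The second claim is uniqueness in law, which follows from Girsanov's theorem.
\end{proof}

\subsection{Optimal control of the Hamilton--Jacobi equation}

For $u\in C_c^\infty(Q)$, define
\[
\beta_u:=-\partial_tu-\cL_\sigma u+H(\cdot,B^\top Du)\quad\text{for }t<T,\qquad\beta_u(T,\cdot):=u_T-g.
\]
By (H2) and (H4), $\beta_u$ is bounded, Lipschitz in $z$ uniformly in $t$, and negative outside the support of $u$. Let $F^*(\beta):=\sup_{m\ge0}\{\beta m-F(m)\}$.

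\begin{problem}\label{prob:dual}
Minimise $\cA(u):=\int_QF^*(\beta_u)-\int u_0m_0$ over $u\in C_c^\infty(Q)$. If $\vartheta=0$, we set $\cA(u)=+\infty$ unless $u_T\le g$.
\end{problem}

\subsection{Duality}

Introduce the non-negative Fenchel gaps
\[
\mathfrak g_u(m):=F(m)+F^*(\beta_u)-\beta_um,\qquad\mathfrak h_u(t,z,a):=L(t,z,a)+H(t,z,B^\top Du)+a\cdot B^\top Du .
\]
By \eqref{eq:weak}, every $\sigma$-flow with $\cB(m,w)<\infty$ satisfies
\begin{equation}\label{eq:gap}
\int_Q\mathfrak g_u(m)+\int_0^T\!\!\int\mathfrak h_u(t,z,a)\dd m_t\dd t\le\cA(u)+\cB(m,w).
\end{equation}
The next result is the version for our data of the duality in \cite[Section 3]{GPM} and \cite{CGPT}.

\begin{proposition}\label{prop:duality}
Problem~\ref{prob:primal} has a minimiser, its density is unique, and $\inf\cA=-\min\cB$.
\end{proposition}

\begin{proof}
Regard $\cB$ as a function of unconstrained pairs $(m,w)\in L^q(Q)\times L^{q_1}((0,T)\times\M)$, where $q_1=rq/(r+q-1)>1$. If $\vartheta=0$, add the finite measure $m_T$ as a third variable. Set $\cB=+\infty$ unless $m\ge0$, $m_T\ge0$ and $w=am$ with $a\in\U$. Then $\cB$ is convex and lower semicontinuous for the weak topologies (weak-$*$ for the measure). Its sublevel sets are bounded, by (H2)--(H4) and H\"older's inequality, and hence compact. Each $\Lambda_u$ is affine and continuous.

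If $\cB<\infty$, then $m$ and $w$ are integrable. If moreover all $\Lambda_u$ vanish, then cut-off functions of the variable $e^{-tA}z$ show that mass is conserved and that $m$ has a narrowly continuous representative, as in \cite[Appendix A]{GPM}. So $(m,w)$ is a $\sigma$-flow. The flow with $a=0$ has finite cost, and therefore a minimiser exists. Its density is unique because $F$ is strictly convex.

By \eqref{eq:gap}, $\inf\cA\ge-\min\cB$. Let $c<\min\cB$. By compactness there are $u_1,\dots,u_j$ such that $\Lambda_{u_1},\dots,\Lambda_{u_j}$ have no common zero in $\{\cB\le c\}$. The function
\[
V(y):=\inf\{\cB:\ \Lambda_{u_i}=y_i\text{ for all }i\},\qquad y\in\R^j,
\]
is proper, convex and lower semicontinuous, and $V(0)>c$. Hence $V(y)+\xi\cdot y\ge c$ for some $\xi$ and all $y$. For $u=\sum_i\xi_iu_i$, this says that $\cB+\Lambda_u\ge c$ everywhere. Minimising pointwise, first in $a$ and then in $m$ and $m_T$, gives $\inf(\cB+\Lambda_u)=-\cA(u)$. Thus $\cA(u)\le-c$.
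\end{proof}

\subsection{Approximation by bounded controls}

\begin{lemma}\label{lem:bounded}
For every $\eta>0$ there is a $\sigma$-flow $(m',a'm')$ with $a'$ bounded and $\cB(m',a'm')\le\min\cB+\eta$.
\end{lemma}

\begin{proof}
Let $Z$ be the process that Lemma~\ref{lem:super} associates with a minimiser $(m,am)$. Put $a_t=a(t,Z_t)$ and $a^R_t=a_t\mathbf 1_{\{|a_t|\le R\}}$. Let $Z^R$ start from $Z_0$ and be driven by $a^R$ and the same noise. Then $Z^R\to Z$ uniformly in time, almost surely, as $R\to\infty$.

Let $\xi$ be an independent variable with density $\rho_h$, and set $\widetilde Z_t:=Z^R_t+e^{tA}\xi$. This process is still driven by the control $a^R$. Its density $\widetilde m_t$ is the convolution of the laws of $Z^R_t$ and $e^{tA}\xi$. Let first $R\to\infty$ and then $h\to0$. Then $\widetilde m\to m$ in $L^q(Q)$, and $\widetilde m_0=\rho_h*m_0\to m_0$ in $L^1\cap L^q$. By dominated convergence,
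\[
\widetilde\ell:=\E\Big[\int_0^TL(t,\widetilde Z_t,a^R_t)\dd t+g(\widetilde Z_T)\Big]\to\ell(m,am).
\]

It remains to restore the initial datum. Let $\pi:=\min\{1,m_0/\widetilde m_0\}(\widetilde Z_0)$, and let $\nu_t$ be the evolution of $\nu_0:=(m_0-\widetilde m_0)_+$ with zero control. Then
\[
m'_t:=\E[\pi\,\delta_{\widetilde Z_t}]+\nu_t,\qquad w'_t:=\E[\pi\,a^R_t\,\delta_{\widetilde Z_t}]
\]
is a $\sigma$-flow, with $w'/m'\in\U\cap\Ba_R$. We have $m'\le\widetilde m+\nu$ and $\|\nu_t\|_{L^q}\le C\|\nu_0\|_{L^q}$. Since $L,g\ge0$ and $F$ is increasing, Jensen's inequality gives
\[
\cB(m',w')\le\widetilde\ell+C\|\nu_0\|_{L^1}+\cF(\widetilde m+\nu).
\]
The right hand side tends to $\min\cB$.
\end{proof}

\section{Estimates on the $N$-player game}\label{sec:game}

In this section $\alpha$ is an \emph{arbitrary} profile, $\PP=\PP^\alpha$, $N\e^n\ge1$, and $\sigma_N$ is bounded above. Constants do not depend on $N$, $\e$, $\sigma_N$, $R_N$ or $\alpha$. We denote by $\|\cdot\|_s$ the norm of $L^s(\Omega\times Q)$. For a family of processes $(\Delta^k)$ we write
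\[
[\Delta]_s:=\Big(\frac1N\sum_k\E\int|\Delta^k_t|^s\dd\lambda\Big)^{1/s}.
\]
Set
\[
K:=\exp(TR_N^2/\sigma_N^2).
\]
The notation $X\lessapprox Y$ means that for each $\iota>0$ there is $C$ such that $X\le CK^C\e^{-\iota}Y$. Under Assumption~\ref{ass:scales} it implies $X\le N^{o(1)}Y$. For the pointwise coupling it implies $X\le\e^{-o(1)}Y$.

\subsection{Changes of strategy}

Suppose that two profiles differ in at most $j$ components. Let $D_t$ be the density on $\sF_t$ of the first probability with respect to the second. It is a stochastic exponential whose integrand has norm at most $2\sqrt jR_N/\sigma_N$. Hence, under the second probability and for $p\ge2$,
\begin{equation}\label{eq:D}
\E D_t^p\le K^{2jp(p-1)},\qquad\|D_t-D_s\|_{L^p}\le CK^C|t-s|^{1/2}.
\end{equation}
The second bound follows from the first and the Burkholder--Davis--Gundy inequality.

Enlarge $\Omega$ and $\sF_0$ by independent uniform variables $\Upsilon^1,\dots,\Upsilon^N$. A \emph{private rule} $\gamma$ is a non-anticipating $\U_N$-valued function of one path and one such variable. We write $\gamma^k_t=\gamma(t,Z^k,\Upsilon^k)$. For each fixed value of $\Upsilon^k$ this is a strategy. By Fubini's theorem, the equilibrium inequality therefore extends to these randomised deviations.

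\begin{lemma}\label{lem:indep}
If the players in a set $I$ use the same private rule, then the pairs $(Z^k,\Upsilon^k)$, $k\in I$, are independent. Their common law depends neither on $I$ nor on the strategies of the other players.
\end{lemma}

\begin{proof}
Let $\QQ$ be the probability obtained when the players in $I$ use the zero control and the others keep their strategies. Under $\QQ$, $(W^k)_{k\in I}$ is a Brownian motion, and the law on $\sF_0$ is unchanged. So the pairs are independent, with the same law as under $\PP^0$. By \eqref{eq:girsanov}, the probability in the statement has density $\prod_{k\in I}E^k_T[\gamma^k]$ with respect to $\QQ$. The $k$-th factor is a fixed function of $(Z^k,\Upsilon^k)$.
\end{proof}

For the zero rule, the density of $Z^k_t$ is bounded by $C\|m_0\|_{L^\infty}$. This gives bounds on the number of neighbours. Set $\check m_t(z):=\e^{-n}m^N_t(\Ba_{3\e}(z))$, so that $\hm\le C\check m$.

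\begin{lemma}\label{lem:moments}
For every $s\ge1$ we have $\sup_t\E\int\check m_t^s\dd z\lessapprox1$.
\end{lemma}

\begin{proof}
By interpolation we may take $s$ to be an integer. Expand the power, and group the terms according to the number $j$ of distinct players. This gives
\[
\E\int\check m_t^s\dd z\le C\sum_{j=1}^s(N\e^n)^{j-s}\,\e^{-n(j-1)}\max_{|I|=j}\PP(S_I),
\]
where $S_I$ is the event that the players in $I$ are within $6\e$ of each other at time $t$. Let $\QQ$ be as in the previous proof. Then $\QQ(S_I)\le C\e^{n(j-1)}$. By H\"older's inequality and \eqref{eq:D}, $\PP(S_I)\le K^{C_p}\QQ(S_I)^{1-1/p}$. It remains to take $p$ large.
\end{proof}

\subsection{The flow of deviations}

Fix a private rule $\gamma$. For a player who uses it, let $m^\gamma_t$ be the law of the state, and let $\ell^\gamma$ be the expected value of $\int_0^TL\dd t+g$. Define
\[
\zeta^k_t:=\frac{E^k_t[\gamma^k]}{E^k_t[\alpha^k]},\qquad\hmu_t:=\frac1N\sum_k\zeta^k_t\,\rho_\e(\cdot-Z^k_t).
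\]
Thus $\zeta^k_t$ is the density on $\sF_t$ of $\PP^{(\gamma^k,\alpha^{-k})}$ with respect to $\PP$.

\begin{lemma}\label{lem:dev}
We have $\E\hmu_t=\rho_\e*m^\gamma_t$, and
\[
\|\hmu-\rho_\e*m^\gamma\|_2^2\le\frac{CK^4}{N\e^n},\qquad\|\hmu-\rho_\e*m^\gamma\|_1\le C .
\]
\end{lemma}

\begin{proof}
Fix $(t,z)$ and put $Y^k:=\zeta^k_t\rho_\e(z-Z^k_t)$. Lemma~\ref{lem:indep} with $I=\{k\}$ gives $\E Y^k=\rho_\e*m^\gamma_t(z)$. This proves the formula for the mean and the $L^1$ bound.

For $j\ne k$, \eqref{eq:girsanov} shows that $\zeta^j_t\zeta^k_t$ is the density of the probability under which \emph{both} players use $\gamma$. Lemma~\ref{lem:indep} with $I=\{j,k\}$ then gives $\E[Y^jY^k]=(\rho_\e*m^\gamma_t(z))^2$. So the $Y^k$ are uncorrelated, and
\[
\int{\rm Var}\,\hmu_t(z)\dd z\le\frac1{N^2}\sum_k\E\big[(\zeta^k_t)^2\big]\,\|\rho_\e\|_{L^2}^2\le\frac{CK^4}{N\e^n}.\qedhere
\]
\end{proof}

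\subsection{Averaging at the scale of the interaction}

We show next that $\hm$ is almost constant at the scale $\e$, in all directions. This allows us to compare the two couplings.

\begin{lemma}\label{lem:average}
Let $\psi\in C_c^\infty(\R^n)$ be supported in $\Ba_1$, with $\int\psi=0$. Then, with $c_n:=1/(4n(n+1))$,
\[
\|\psi_\e*m^N\|_2^2\lessapprox\e^{c_n}+(N\e^n)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\tau:=\e^{2c_n}$. By Lemma~\ref{lem:moments} we may assume $\tau<T$, and the times $t\le\tau$ contribute $\lessapprox\tau$. Let $t>\tau$, and set $\Psi:=\psi*\psi(-\,\cdot)$, which has zero mean. Then
\[
\E\|\psi_\e*m^N_t\|_{L^2}^2\le\frac C{N\e^n}+\max_{j\ne k}\big|\E\Psi_\e(Z^j_t-Z^k_t)\big| .
\]
Fix $j\ne k$. Let $\QQ$ be the probability under which these two players use the zero control, and let $D$ be the density process of $\PP$ with respect to $\QQ$. With $X:=\Psi_\e(Z^j_t-Z^k_t)$, we write
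\[
\E X=\E^\QQ[(D_t-D_{t-\tau})X]+\E^\QQ\big[D_{t-\tau}\,\E^\QQ[X\,|\,\sF_{t-\tau}]\big].
\]
Under $\QQ$ the difference $Z^j_t-Z^k_t$ has a bounded density, so $\|X\|_{L^{p'}(\QQ)}\le C\e^{-n/p}$. By \eqref{eq:D} with $p$ large, the first term is $\lessapprox\tau^{1/2}$ in absolute value.

Given $\sF_{t-\tau}$, the difference is Gaussian under $\QQ$ (projected to $\M$), with covariance $2\sigma_N^2G_\tau$, where
\[
\xi\cdot G_\tau\xi=\int_0^\tau|B^\top e^{sA^\top}\xi|^2\dd s\ge c\,\tau^{2n-1}|\xi|^2 .
\]
The inequality holds because, by the Kalman condition, the Taylor coefficients of $B^\top e^{sA^\top}\xi$ up to order $n-1$ control $|\xi|$. The conditional density therefore has Lipschitz constant at most $C(\sigma_N\tau^n)^{-n-1}$. Since $\Psi$ has zero mean and $\sigma_N^{-1}\le CK$, the second term is $\lessapprox\e\,\tau^{-n(n+1)}=\e^{1/2}$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:couplings}
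We have $[\Phi^{\rm pt}-\Phi^{\rm av}]_2\lessapprox\big(\e^{c_n}+(N\e^n)^{-1}\big)^{\kappa/2}$.
\end{lemma}

\begin{proof}
Let $S^k_t$ and $O^k_t$ be the supremum and the oscillation of $\hm_t$ on $\Ba_\e(Z^k_t)$. By (H3), H\"older's inequality and $4\kappa\le1$,
\[
[\Phi^{\rm pt}-\Phi^{\rm av}]_2\le C\big[(1+S)^{C_0}\big]_4\,[\e+O]_1^\kappa .
\]
For $y\in\Ba_\e(Z^k_t)$ we have $S^k_t\le C\check m_t(y)$. Averaging in $y$ and $k$, we get $[S]_s^s\le C\|\check m\|_{s+1}^{s+1}\lessapprox1$ for all $s\ge1$. The embedding $W^{n,1}\subset L^\infty$, applied to $D\hm_t$ on $\Ba_\e(Z^k_t)$, gives
\[
O^k_t\le C\sum_{1\le|i|\le n+1}\e^{-n}\int_{\Ba_\e(Z^k_t)}|(\partial^i\rho)_\e*m^N_t|\dd y .
\]
Hence $[O]_1\le C\sum_i\|\check m\|_2\,\|(\partial^i\rho)_\e*m^N\|_2$, and Lemmas~\ref{lem:moments} and~\ref{lem:average} apply.
\end{proof}

\section{Convergence of the equilibria}\label{sec:conv}

Let Assumptions~\ref{ass:data} and~\ref{ass:scales} hold. Put $\Delta:=\Phi-\Phi^{\rm av}$, which vanishes for the averaged coupling. By (H5), $(N\e^n)^{-1}\le\e^{n\theta}$. So Lemma~\ref{lem:couplings} and (H7) give, for both couplings and uniformly over all profiles,
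\begin{equation}\label{eq:Delta}
K^2[\Delta]_2\to0 .
\end{equation}
For a profile $\alpha$, set
\[
\ell_N:=\frac1N\sum_k\E\Big[\int_0^TL(t,Z^k_t,\alpha^k_t)\dd t+g(Z^k_T)\Big],\qquad\cB_N:=\ell_N+\E\cF(\hm).
\]
The definitions give
\[
\frac1N\sum_k\int\Phi^{k,\rm av}_t\dd\lambda=\langle f(\hm),\hm\rangle,\qquad\frac1N\sum_k\int\zeta^k_t\,\Phi^{k,\rm av}_t\dd\lambda=\langle f(\hm),\hmu\rangle,
\]
and $J^k(\gamma^k,\alpha^{-k})=\ell^\gamma+\E\int\zeta^k_t\Phi^k_t\dd\lambda$. If $\alpha$ is a $\delta$-equilibrium, we average the $N$ equilibrium inequalities and use \eqref{eq:D}. For every private rule $\gamma$, this gives
\begin{equation}\label{eq:nash}
\ell_N+\E\langle f(\hm),\hm-\hmu\rangle\le\ell^\gamma+\delta+CK^2[\Delta]_2 .
\end{equation}
This inequality does not use Assumption~\ref{ass:scales}.

\subsection{Equilibria are almost minimisers}

\begin{proposition}\label{prop:upper}
For $\delta_N$-equilibria with $\delta_N\to0$, we have $\limsup_N\cB_N\le\min\cB$.
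\end{proposition}

\begin{proof}
Let $(m',a'm')$ be given by Lemma~\ref{lem:bounded}. By (H6), $a'$ takes values in $\U_N$ for large $N$. We turn this flow into a private rule.

If $\sigma>0$, take $\gamma^k_t=a'(t,Z^k_t)$. By Lemma~\ref{lem:super}, $m^\gamma=m'$ and $\ell^\gamma=\ell(m',a'm')$.

If $\sigma=0$, disintegrate the law of the process in Lemma~\ref{lem:super} with respect to its initial point. This realises it as a measurable function $\overline Z^k$ of $(Z^k_0,\Upsilon^k)$, with $\overline Z^k_0=Z^k_0$. Take $\gamma^k_t=a'(t,\overline Z^k_t)$. The state of a player who uses this rule is
\[
\overline Z^k_t+\sigma_N\int_0^te^{(t-s)A}B\dd\widetilde W^k_s ,
\]
and the two terms are independent. So $m^\gamma_t$ is the convolution of $m'_t$ with a centred Gaussian of covariance $O(\sigma_N^2)$.

In both cases
\begin{equation}\label{eq:recovery}
\ell^\gamma\to\ell(m',a'm'),\qquad\rho_\e*m^\gamma\to m'\ \text{ in }L^q(Q).
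\end{equation}
By convexity, $\cF(\hm)\le\cF(\rho_\e*m^\gamma)+\langle f(\hm),\hm-\rho_\e*m^\gamma\rangle$. Together with \eqref{eq:nash} and \eqref{eq:Delta}, this gives
\[
\cB_N\le\ell^\gamma+\cF(\rho_\e*m^\gamma)+\E\langle f(\hm),\hmu-\rho_\e*m^\gamma\rangle+o(1).
\]
Let $p:=\max\{2,q/(q-1)\}$. By (H3) and Lemma~\ref{lem:moments}, $\|f(\hm)\|_p\lessapprox1$. Interpolating the two bounds of Lemma~\ref{lem:dev} gives $\|\hmu-\rho_\e*m^\gamma\|_{p'}\lessapprox(N\e^n)^{-1/p}$. So the third term is at most $N^{-\theta/p+o(1)}$. By \eqref{eq:recovery}, $\limsup\cB_N\le\min\cB+\eta$, and $\eta>0$ is arbitrary.
\end{proof}

\subsection{Closing the duality gap}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm:conv}]
Fix $\eta>0$. By Proposition~\ref{prop:duality} there is $u\in C_c^\infty(Q)$ with $\cA(u)+\min\cB\le\eta$. Set
\begin{equation}\label{eq:E}
\cE_N:=\frac1N\sum_k\E\int_0^T\mathfrak h_u(t,Z^k_t,\alpha^k_t)\dd t .
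\end{equation}

{\bf Step 1: Testing.} Apply It\^o's formula to $u(t,Z^k_t)$ and average over $k$. Using $u_T\le g$ if $\vartheta=0$, we get
\[
\ell_N+\E\langle\beta_u,m^N\rangle\ge\int u_0m_0+\cE_N-C_u|\sigma_N^2-\sigma^2| .
\]
Since $\beta_u$ is Lipschitz in $z$, replacing $m^N$ by $\hm$ costs at most $C_u\e$. Therefore
\begin{equation}\label{eq:gapN}
\E\int_Q\mathfrak g_u(\hm)+\cE_N\le\cA(u)+\cB_N+o(1)\le\eta+o(1),
\end{equation}
where the last step is Proposition~\ref{prop:upper}. The left hand side is non-negative and $\eta$ is arbitrary, so $\cB_N\to\min\cB$.

{\bf Step 2: The density.} Fenchel's inequality gives
\[
0\le F(\hm)+F(m)-2F\Big(\frac{\hm+m}2\Big)\le\mathfrak g_u(\hm)+\mathfrak g_u(m).
\]
The middle expression does not depend on $u$. By \eqref{eq:gap} and \eqref{eq:gapN}, it tends to zero in $L^1(\Omega\times Q)$. For fixed $(t,z)$, it increases strictly as $\hm$ moves away from $m$ in either direction. So every subsequence has a further subsequence along which $\hm\to m$ almost everywhere. (The probability spaces depend on $N$; we realise all the random fields $\hm$ on their product.)

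By (H3) and Young's inequality,
\[
|\hm-m|^q\le C\,\mathfrak g_u(\hm)+M,\qquad M:=C\big((\beta_u)_+^{q/(q-1)}+m^q\big)\in L^1(Q),
\]
with $C$ independent of $u$. Dominated convergence applies to $\min\{|\hm-m|^q,M\}$. Hence $\limsup\|\hm-m\|_q^q\le C\eta$, which proves the first claim.

{\bf Step 3: The cost.} It follows that $\E\cF(\hm)\to\cF(m)$ and $\E\langle f(\hm),\hm\rangle\to\langle f(m),m\rangle$. Since $\cB_N\to\cB(m,w)$, also $\ell_N\to\ell(m,w)$. With \eqref{eq:Delta}, this proves the second claim.

{\bf Step 4: The flux.} Suppose that $L-c|a|^2$ is convex. The minimiser $a_u(t,z)$ of $\mathfrak h_u(t,z,\cdot)$ over $\U$ is bounded, and uniformly continuous in $z$ uniformly in $t$. Moreover $\mathfrak h_u\ge c|a-a_u|^2$. So \eqref{eq:gapN} and \eqref{eq:gap} give
\[
\E\|\widehat w-a_u\hm\|_{L^1}\le C\sqrt\eta+o(1),\qquad\|w-a_um\|_{L^1}\le C\sqrt\eta .
\]
Finally $\|\hm-m\|_1\to0$ by Scheff\'e's lemma, since the masses agree. The third claim follows.
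\end{proof}

\subsection{Existence of approximate equilibria}

\begin{proof}[End of the proof of Theorem~\ref{thm:conv}]
The $\sigma_N$-flows with controls in $\U_N$ form a convex, narrowly compact set. Let $(m^\circ,a^\circ m^\circ)$ minimise the lower semicontinuous functional $\ell(m,w)+\cF(\rho_\e*m)$ on this set. Put $\beta:=f(\rho_\e*m^\circ)$. Differentiating along segments shows that the same flow minimises $\ell(m,w)+\langle\rho_\e*\beta,m\rangle$.

Let $\alpha^k_t:=a^\circ(t,Z^k_t)$ for all $k$. Suppose that player $k$ deviates. The laws of $Z^k_t$, together with the conditional mean of the action given $Z^k_t$, form a flow in the above set. By Jensen's inequality, the deviation would bring no gain if $\Phi^k_t$ were replaced by $\Theta^k_t:=\rho_\e*\beta(t,Z^k_t)$. By \eqref{eq:D} and the exchangeability of the players under $\PP^\alpha$, the actual gain is at most $CK^2[\Phi-\Theta]_2$.

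Lemma~\ref{lem:dev} with $\zeta^k\equiv1$ controls $\hm-\rho_\e*m^\circ$. Also, $\rho_\e*m^\circ=\E\hm$ inherits the bounds of Lemma~\ref{lem:moments}. By Jensen's inequality, (H3) and H\"older's inequality,
\[
[\Phi^{\rm av}-\Theta]_2^2\le\E\int_Q\hm\,|f(\hm)-\beta|^2\lessapprox\|\hm-\rho_\e*m^\circ\|_2^{2\kappa}\lessapprox(N\e^n)^{-\kappa}.
\]
With \eqref{eq:Delta}, this shows that the gain tends to zero.
\end{proof}

\section{Rates of convergence}\label{sec:rate}

When the system has a classical solution, we can test with $u$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Here $K$ is a constant. Let $\beta:=f(m)$ and $\gamma^k_t:=a^*(t,Z^k_t)$, so that $m^\gamma=m$ by Lemma~\ref{lem:super}. Define $\cE_N$ by \eqref{eq:E}. By (H8),
\begin{equation}\label{eq:Econtrol}
\cE_N\ge\frac cN\sum_k\E\int_0^T|\alpha^k_t-\gamma^k_t|^2\dd t .
\end{equation}
For any profile, It\^o's formula and \eqref{eq:main} give
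\begin{equation}\label{eq:verif}
\E\Big[\int_0^TL(t,Z^k_t,\alpha^k_t)\dd t+g(Z^k_T)+\int\beta(t,Z^k_t)\dd\lambda\,\Big|\,\sF_0\Big]=u(0,Z^k_0)+\E\Big[\int_0^T\mathfrak h_u\dd t\,\Big|\,\sF_0\Big].
\end{equation}
Hence $\ell_N+\langle\beta,\E m^N\rangle=\int u_0m_0+\cE_N$ and $\ell^\gamma+\langle\beta,m\rangle=\int u_0m_0$. By Lemma~\ref{lem:dev}, we also have $\E\langle\beta,\hm-\hmu\rangle=\langle\rho_\e*\beta,\E m^N-m\rangle$. Inserting these identities in \eqref{eq:nash}, we obtain
\begin{equation}\label{eq:LL}
\cE_N+\E\langle f(\hm)-f(m),\hm-m\rangle\le\delta+\E\langle f(\hm)-f(m),\hmu-m\rangle+\langle\beta-\rho_\e*\beta,\E m^N-m\rangle .
\end{equation}
The left hand side is at least $\cE_N+c\|\hm-m\|_2^2$. By (H8) and Lemma~\ref{lem:dev}, the second term on the right is at most $C\sqrt{\mathfrak r}\,\|\hm-m\|_2$.

For the last term, note that the relative entropy of $\PP^\alpha$ with respect to $\PP^{(\gamma^k,\alpha^{-k})}$ equals $\frac1{2\sigma^2}\E\int_0^T|\alpha^k-\gamma^k|^2\dd t$. Under the latter probability, $Z^k_t$ has law $m_t$. By Pinsker's inequality and \eqref{eq:Econtrol}, $\E m^N_t-m_t$ has total variation at most $C\sqrt{\cE_N}$. So the last term in \eqref{eq:LL} is at most $C\omega(\e)\sqrt{\cE_N}$. Young's inequality now gives $\cE_N+\|\hm-m\|_2^2\le C\mathfrak r$, which implies the first estimate.

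By \eqref{eq:verif}, the left hand side of the second estimate is at most
\[
\cE_N+\E\big\langle|\rho_\e*f(\hm)-\beta|,m^N\big\rangle\le\cE_N+\|f(\hm)-f(m)\|_2\,\|\hm\|_2+C\omega(\e)\le C\sqrt{\mathfrak r},
\]
where we have used that $\mathfrak r$ is bounded.
\end{proof}

\section{Failure of convergence below the threshold}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. There will be a reward in a small, distant region. The players ignore it, unless someone visibly leaves the free trajectory. In that case they all go and crowd the region.

\subsection{The data}

Let $\sigma_N^2\log N\le K_0$ and $c_A:=\max_{0\le t\le1}\|e^{-tA}B\|$. Take a smooth probability density $m_0$, supported in $\Ba_1$ and positive on $\Ba_{1/2}$. Let $m^0_t$ be the density of $e^{tA}Z_0$, where $Z_0$ has law $m_0$, and put $b_0:=\max_Qm^0$. We choose the remaining parameters in the following order.
\begin{enumerate}
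\item Take $D\ge1$ with $D^2\ge4nc_A^2K_0$ and $(D-\frac14)^2\ge4b_0c_A^2$. Fix $y^*$ with $|y^*|=D+3$.
\item By the Kalman condition there is a continuous control $\bar a$ with $\int_0^1e^{-tA}B\bar a\dd t=y^*$. Set $\Gamma:=1+\frac12\int_0^1|\bar a|^2\dd t$.
\item Take $t_1\in(0,1)$ with $2c_A^2(1-t_1)\Gamma\le1$.
\item Take $\varrho\in(0,1]$ so small that the density $h$ of $e^A(y^*+\varrho Z_0)$ is at least $\Gamma$ on $e^A\Ba_{\varrho/2}(y^*)$. Take a smooth $\chi$ supported in this set, with $0\le\chi\le1$ and $\chi=1$ on $e^A\Ba_{\varrho/4}(y^*)$. Thus $h\ge\Gamma\chi$.
\item For $y\in\R^n$, let $a_t[y]$ be the control of least $L^2$ norm on $[t_1,1]$ with $\int_{t_1}^1e^{-tA}Ba_t[y]\dd t=y$. Take $R\ge1$ that bounds $\bar a$ and all $a[y]$ with $|y|\le2D+5$.
\end{enumerate}
Set $\U:=\Ba_R$ and
\[
L:=\tfrac12|a|^2+1+b_0-m^0_t(z),\qquad g:=1+b_0+\Gamma-m^0_1-\Gamma\chi .
\]
Assumption~\ref{ass:data} holds. Up to an additive constant,
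\[
\cB(m,am)=\frac12\int_0^1\!\!\int|a|^2m-\Gamma\int\chi\,m_1+\frac12\|m-m^0\|_{L^2(Q)}^2 .
\]
This is non-negative when $m=m^0$, because $\chi m^0_1=0$. Now let a fraction $s$ of the agents starting in $\Ba_{\varrho/4}$ use the control $\bar a$, and let all the others use $0$. This $0$-flow has value $-s\int_{\Ba_{\varrho/4}}m_0+O(s^2)$, which is negative for small $s$. So $m^0$ is not the density of the MFG equilibrium.

\subsection{The strategies}

Under any profile,
\[
Y^i_t:=e^{-tA}Z^i_t-Z^i_0=\int_0^te^{-sA}B\alpha^i_s\dd s+\sigma_NM^i_t,\qquad M^i_t:=\int_0^te^{-sA}B\dd\widetilde W^i_s .
\]
Say that the \emph{alarm} is raised if $|Y^i_t|\ge D$ for some $i$ and some $t\le t_1$. Our profile $\alpha$ is as follows. Each player uses the zero control on $[0,t_1]$, and also on $(t_1,1]$ if there is no alarm. After an alarm, player $i$ uses $a_t[y^i]$ on $(t_1,1]$, where
\[
y^i:=y^*+\varrho Z^i_0-e^{-t_1A}Z^i_{t_1}.
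\]
If $|y^i|>2D+5$, the player uses $0$ instead.

The exponential martingale inequality gives
\[
\PP\Big(\sup_t\sigma_N|M^i_t|\ge D\Big)\le2n\exp\Big(-\frac{D^2}{2nc_A^2\sigma_N^2}\Big)\le2nN^{-2}.
\]
So, under any profile, the event $\Omega_0:=\{\max_i\sup_t\sigma_N|M^i_t|<D\}$ has probability at least $1-2n/N$. Define
\[
\widetilde Z^i_t:=e^{tA}(Z^i_0+\sigma_NM^i_t),\qquad\widehat Z^i:=e^A\big(y^*+\varrho Z^i_0+\sigma_N(M^i_1-M^i_{t_1})\big).
\]
These variables are independent for different $i$, and their laws do not depend on the profile. Note that $\Phi^k_t=\phi_\e*m^N_t(Z^k_t)$, where $\phi=\rho$ for the pointwise coupling and $\phi=\rho*\rho$ for the averaged one. After subtracting a constant, the cost of player $k$ is
\[
\mathcal C^k=\frac12\int_0^1|\alpha^k_t|^2\dd t+\int\big(\Phi^k_t-m^0_t(Z^k_t)\big)\dd\lambda-\Gamma\chi(Z^k_1)\ \ge\ -2b_0-\Gamma .
\]

Suppose that everyone follows $\alpha$. On $\Omega_0$ there is no alarm, and $Z^i=\widetilde Z^i$ for all $i$. Off $\Omega_0$, both $\mathcal C^k$ and $\|\hm\|^2_{L^2(Q)}$ are $O(\e^{-n})$, so this event contributes $O((N\e^n)^{-1})$ to their means. The density of $\widetilde Z^i_t$ tends to $m^0_t$ uniformly and in $L^2$, since $\sigma_N\to0$. Computing means and variances for the independent variables $\widetilde Z^i$, we get
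\begin{equation}\label{eq:conform}
\E^\alpha\|\hm-m^0\|_{L^2(Q)}^2\to0,\qquad\max_k\E^\alpha[\mathcal C^k]\le o(1).
\end{equation}

\subsection{Deviations do not pay}

Let player $k$ use an arbitrary strategy, still denoted by $\alpha^k$. Set
\[
e^k:=\int\sup_z\Big(m^0_t(z)-\frac1N\sum_{i\ne k}\phi_\e(z-\widetilde Z^i_t)\Big)_+\dd\lambda+\sup_z\Big(h(z)-\frac1N\sum_{i\ne k}\phi_\e(z-\widehat Z^i)\Big)_+ .
\]
The law of $e^k$ does not depend on the deviation, and $\E e^k\to0$ by Lemma~\ref{lem:app}. The event $\Omega_k:=\Omega_0\cap\{\sup_t\sigma_N|M^k_t|\le\frac14\}$ has probability $1-o(1)$, again independently of the deviation. We claim that $\mathcal C^k\ge-e^k$ on $\Omega_k$.

\emph{Case 1: there is no alarm.} Then $Z^i=\widetilde Z^i$ for $i\ne k$, so the second term of $\mathcal C^k$ is at least $-e^k$. If $\chi(Z^k_1)=0$, we are done. Otherwise $|Y^k_1|\ge D+\frac32$, while $|Y^k_{t_1}|<D$. The noise accounts for at most $\frac12$ of this displacement, so $c_A\int_{t_1}^1|\alpha^k|\dd t\ge1$. By the choice of $t_1$, this gives $\frac12\int|\alpha^k|^2\dd t\ge\Gamma$.

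\emph{Case 2: there is an alarm.} On $\Omega_0$ only player $k$ can have raised it. So $c_A\int_0^1|\alpha^k|\dd t\ge D-\frac14$, and
\[
\frac12\int_0^1|\alpha^k|^2\dd t\ge2b_0\ge\int m^0_t(Z^k_t)\dd\lambda .
\]
For $i\ne k$ we have $|y^i|\le2D+5$, and hence $Z^i_1=\widehat Z^i$. Therefore $\Phi^k_1\ge h(Z^k_1)-e^k\ge\Gamma\chi(Z^k_1)-e^k$. Since $\Phi^k\ge0$ at all times, the claim follows.

Thus every deviation has expected cost at least $-o(1)$, uniformly in the player and in the deviation. With \eqref{eq:conform}, this proves Theorem~\ref{thm:sharp}. \qed

\appendix

\section{A Lower Bound for Empirical Densities}

\begin{lemma}\label{lem:app}
Assume (H5) and $\sigma_N\to0$. Let $h$ and $\phi$ be Lipschitz probability densities on $\R^n$ with compact support. Let $X^1,\dots,X^{N-1}$ be independent copies of $X+\sigma_NG$, where $X$ has density $h$, $G$ is independent of $X$, and $\E|G|\le C$. Then $S(z):=\frac1N\sum_i\phi_\e(z-X^i)$ satisfies
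\[
\E\sup_z\big(h(z)-S(z)\big)_+\to0 .
\]
The convergence is uniform over densities $h$ with a common Lipschitz constant and supports in a common ball.
\end{lemma}

\begin{proof}
We have $\E S=h+o(1)$ uniformly. The summands of $S(z)$ lie in $[0,C/(N\e^n)]$, so its variance is at most $C/(N\e^n)$. Fix $s>0$. For large $N$, Bernstein's inequality gives
\[
\PP\big(S(z)\le h(z)-s\big)\le\exp(-c_sN^\theta).
\]
The function $h-S$ has Lipschitz constant at most $C\e^{-n-1}$. So it suffices to test it on a net of the support of $h$ whose cardinality is polynomial in $N$. A union bound gives $\PP(\sup(h-S)\ge2s)\to0$. Since $h-S\le\max h$, the lemma follows.
\end{proof}

\end{document}
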